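\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The triple-eight is a saddle of the area-constrained elastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We describe the area-constrained elastic flow of closed plane curves near the three-lobed shape that appears in simulations with diverging length. We construct this `triple-eight' as a self-similar expander and show that, modulo similarities, it has exactly one unstable mode. Nearby flows starting on a hypersurface, which contains all centrally symmetric perturbations, approach an exact expanding solution even without rescaling. All other nearby flows lose the shape. Thus, the convergence of the blowdown predicted by Hauser, Scharrer and West holds for symmetric perturbations, but the triple-eight is not stable.

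\tableofcontents

\section{Introduction}
Let $\gamma:\mathbb S^1\to\mathbb R^2=\mathbb C$ be an immersed curve with arc-length parameter $s$, unit tangent $\tau$, normal $\nu=i\tau$, curvature $\kappa$ and length $\mathcal L(\gamma)$. The $L^2(ds)$-gradient flow of the elastic energy $\int\kappa^2ds$ at fixed algebraic area $\mathcal A(\gamma)=-\frac12\int\gamma\cdot\nu\,ds$ is
\begin{equation}\label{eq:flow}
\partial_t\gamma=-\bigl(2\partial_s^2\kappa+\kappa^3+\lambda(\gamma)\bigr)\nu,\qquad
\lambda(\gamma)=-\frac1{\mathcal L(\gamma)}\int_{\mathbb S^1}\kappa^3ds .
\end{equation}
Throughout, we identify solutions that differ by a reparametrization.

Building on \textsc{Dziuk--Kuwert--Sch\"atzle} \cite{DKS} and \textsc{Bucur--Henrot} \cite{BH}, \textsc{Hauser--Scharrer--West} \cite{HSW} proved that \eqref{eq:flow} has a unique global smooth solution for every smooth immersed initial curve. They gave conditions under which it converges, and conditions under which its length tends to infinity. The shape of the curve in the second case was left open. Their simulations show a three-lobed curve, the \emph{triple-eight}, growing like $t^{1/4}$. They conjecture that the limiting multi-loop shape is stable and that the blowdown converges.

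More is known for the free elastic flow, where $\lambda$ is replaced by $0$. \textsc{Miura--Wheeler} \cite{MW} proved that expanding circles are stable. They conjectured the same for the lemniscate of Bernoulli, which is an expander by a computation from \cite{EGMWW}. \textsc{Andrews--Wheeler} \cite{AW} constructed expanders of high dihedral symmetry by perturbing the rectangular elastica, and left their stability open. Each of these works starts from an explicit curve. For the triple-eight, no formula and no small parameter are available, and even its existence as a solution has to be shown.

\begin{theorem}\label{thm:existence}
There are a smooth closed curve $\Gamma$ of length $2\pi$, winding number $1$ and area $0$, and a number $\sigma\in(19.59,19.62)$, such that $(4\sigma t)^{1/4}\Gamma$ solves \eqref{eq:flow}. The curve $\Gamma$ is symmetric in both coordinate axes. It has exactly two self-intersections, which are transversal and lie on the vertical axis.
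\end{theorem}

We parametrize $\Gamma$ by arc length, starting at its lowest point, and denote its normal by $\nu$. Let $H^k_\perp$ be the space of functions in $H^k(\mathbb S^1)$ that are $L^2$-orthogonal to the normal components of the infinitesimal similarities $1,i,\Gamma,i\Gamma$. By the Implicit Function Theorem, a curve close to a similar copy of $\Gamma$ has a locally unique representation
\begin{equation}\label{eq:slice}
\gamma=b+Re^{i\beta}(\Gamma+u\nu),\qquad b\in\mathbb C,\quad R>0,\quad\beta\in\mathbb R,\quad u\in H^4_\perp .
\end{equation}
We call $u$ the \emph{shape} of $\gamma$. Our main result decides which nearby curves converge to the triple-eight without first leaving it.

\begin{theorem}\label{thm:saddle}
There are $0<\varepsilon_0<\varepsilon_1$ and a Lipschitz hypersurface $\mathcal M\subset H^4_\perp$ through $0$ with the following properties. Let $\gamma$ solve \eqref{eq:flow} for smooth initial data whose shape satisfies $\|u_0\|_{H^4}<\varepsilon_0$.
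\begin{enumerate}
\item If $u_0\in\mathcal M$, there are $b_\infty\in\mathbb C$ and $\beta_\infty\in\mathbb R$ such that, for every $k$,
\[
\bigl\|\gamma_t-b_\infty-(4\sigma t)^{1/4}e^{i\beta_\infty}\Gamma\bigr\|_{C^k}=O(t^{-1/8})\qquad\text{as }t\to\infty .
\]
\item If $u_0$ is $\pi$-periodic or even, then $u_0\in\mathcal M$. These are the perturbations that keep the central symmetry or the symmetry in the axis through the self-intersections.
\item If $u_0\notin\mathcal M$, the $H^4$-norm of the shape of $\gamma_t$ reaches $\varepsilon_1$ in finite time.
\end{enumerate}
\end{theorem}

In particular, the triple-eight is unstable, and generic perturbations leave it. Alternative (1) nevertheless occurs for every prescribed area. Indeed, small constants $u_0$ lie in $\mathcal M$, we have $\mathcal A(\Gamma+u_0\nu)=-2\pi u_0+\pi u_0^2$, and we may rescale.

The shape in \cite{HSW} is specified only numerically, and we understand it to be the limit of the triple-eight simulation in \cite[Section~6]{HSW}. The lengths recorded there give a growth rate of about $1.19\cdot10^5$ for $\mathcal L^4$, while Theorem~\ref{thm:saddle} gives $64\pi^4\sigma\approx1.22\cdot10^5$. The initial curve of that simulation is centrally symmetric, which explains why it shows no instability. The unstable mode bends the chain of three lobes, turning the outer ones in opposite directions.

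Our results are local. It remains open where the bending leads, and how large the basin of $\Gamma$ is among symmetric curves.

The main difficulty is that the linearized flow is not self-adjoint and that its coefficients are not explicit. We express it through the variation of the tangent angle. This turns it into a second order form with compact nonlocal terms, for which one coercivity estimate yields both the existence of $\Gamma$ and its spectrum. As is customary in validated numerics \cite{NPW}, we start from an approximate solution. The numerical input consists of finite sums formed from the $53$ numbers in Definition~\ref{def:data}. These sums were evaluated by hand, and intermediate values are listed in Appendix~\ref{app}.

The article is organized as follows. Section~\ref{sec:lin} introduces the bilinear form, and Section~\ref{sec:approx} the approximate profile. In Section~\ref{sec:coer}, we estimate the form for all curves near this profile. Theorems~\ref{thm:existence} and~\ref{thm:saddle} are proved in Sections~\ref{sec:ex} and~\ref{sec:stab}.

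\section{The linearized problem}\label{sec:lin}
We write $\av u$ for the mean of $u$ over $\mathbb S^1=\mathbb R/2\pi\mathbb Z$, and set $\|u\|=\av{|u|^2}^{1/2}$ and $a\cdot b=\Re(a\bar b)$.

\subsection{Symmetric curves}
Let $\mathcal K$ be the set of even, $\pi$-periodic $\kappa\in H^2(\mathbb S^1)$ with $\av\kappa=1$. For $\kappa\in\mathcal K$, put $\theta(s)=\int_0^s\kappa$ and $\tau=e^{i\theta}$. Since $\tau(s+\pi)=-\tau(s)$, the primitive $\gamma$ of $\tau$ with mean zero is a closed curve. It has winding number $1$ and is symmetric in both axes. Define
\[
z=\gamma\bar\tau=p+ih,\qquad G=2\kappa''+\kappa^3 .
\]
Then $p=\gamma\cdot\tau$, $h=\gamma\cdot\nu$, $z'+i\kappa z=1$ and $\mathcal A(\gamma)=-\pi\av h$. Suppose that $\lambda\in\mathbb R$ and $\sigma>0$ satisfy
\begin{equation}\label{eq:profile}
G+\lambda+\sigma h=0,\qquad\av h=0 .
\end{equation}
Taking means gives $\lambda=\lambda(\gamma)$, and by scaling, $(4\sigma t)^{1/4}\gamma$ solves \eqref{eq:flow}.

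If $u$ is $\pi$-periodic, then $u\tau$ has only odd frequencies. Hence,
\begin{equation}\label{eq:ode}
\|u\|\le\|u'+i\kappa u\|,\qquad\|u\|_\infty\le\tfrac\pi2\|u'+i\kappa u\| .
\end{equation}

For a real function $\phi$ with $\av{\phi\tau}=0$, let $X_\phi$ be the primitive of $i\phi\tau$ with mean zero. To first order, the variation $X_\phi$ preserves arc length and changes $\theta$ by $\phi$. It changes $h$ by $X_\phi\cdot\nu-\phi p$, and therefore $G+\sigma h$ by
\[
\Lambda\phi=2\phi'''+3\kappa^2\phi'+\sigma(X_\phi\cdot\nu-\phi p).
\]
Integration by parts gives $\av{X_\phi\cdot\nu}=-\av{\phi p}$, so $\av h$ changes by $-2\av{\phi p}$. We set
\[
D=G-i\sigma p,\qquad\Xi=D\tau .
\]

\begin{lemma}\label{lem:parts}
Let $Y=(g+if)\tau$ satisfy $Y'=(\epsilon+i\psi)\tau$, with $\epsilon\in\mathbb R$ constant and $\psi\in H^1$ real. Then, for $\phi\in H^3$,
\[
\av{f\Lambda\phi}=\av{2\phi'\psi'-\kappa^2\phi\psi+4\epsilon\kappa'\phi+\phi\,\Xi\cdot Y+\sigma f\,X_\phi\cdot\nu}.
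\]
\end{lemma}
\begin{proof}
We have $g'=\epsilon+\kappa f$ and $f'=\psi-\kappa g$, so $f''=\psi'-\kappa'g-\epsilon\kappa-\kappa^2f$. Integrating by parts,
\begin{align*}
\av{f(2\phi'''+3\kappa^2\phi')}&=\av{2\phi'\psi'+\phi'(\kappa^2f-2\kappa'g-2\epsilon\kappa)}\\
&=\av{2\phi'\psi'+\phi(Gg-\kappa^2\psi+4\epsilon\kappa')}.
\end{align*}
It remains to note that $\Xi\cdot Y=Gg-\sigma pf$.
\end{proof}

\subsection{Symmetry classes}
Assume $\av h=0$. The symmetries $s\mapsto-s$ and $s\mapsto s+\pi$ split the variations into four classes. To each we attach the following data.
\[
\begin{array}{c|l|c|c|c|c|c}
j&\varphi_n\ (n\ge1)&\varphi_*&\chi&Z&\xi=Z\cdot\nu&v\\\hline
1&\sqrt2\sin ns,\ n\text{ even}&\varphi_2&p&\gamma&h&4\kappa'+D\cdot z\\
2&\sqrt2\cos ns,\ n\text{ even}&\varphi_2&h&i\gamma&p&-\kappa^2+D\cdot iz\\
3&\sqrt2\cos ns,\ n\text{ odd}&\varphi_3&\Re\tau&1&-\Im\tau&\Re\Xi\\
4&\sqrt2\sin ns,\ n\text{ odd}&\varphi_1&\Im\tau&i&\Re\tau&\Im\Xi
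\end{array}
\]

\begin{definition}
Let $V_j$ consist of all $\phi$ in the $H^1$-closed span of the $\varphi_n$ with $\av{\phi\chi}=0$. Such functions satisfy $\av{\phi\tau}=0$. For $\phi,\psi\in V_j$, define
\begin{gather*}
c_\phi=-\frac{\av{\xi\,X_\phi\cdot\nu}}{\|\xi\|^2},\qquad f_\phi=X_\phi\cdot\nu+c_\phi\xi,\\
B(\phi,\psi)=\av{2\phi'\psi'-\kappa^2\phi\psi+\phi\,\Xi\cdot X_\psi}+c_\psi\av{\phi v}.
\end{gather*}
Let $F_j$ be the space of $H^2$-functions that have the same two parities as $\xi$ and are orthogonal to $1$ and $\xi$.
\end{definition}
Observe that $\|f_\phi\|\le\|X_\phi\|$ and $|c_\phi|\le\|X_\phi\|/\|\xi\|$.

\begin{lemma}\label{lem:form}
The map $\phi\mapsto f_\phi$ sends $V_j$ onto $F_j$, and it is injective for $j=3$. For $\phi\in V_j\cap H^3$ and $\psi\in V_j$,
\begin{equation}\label{eq:form}
\av{f_\psi\Lambda\phi}=B(\phi,\psi)+\sigma\av{f_\phi f_\psi}.
\end{equation}
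\end{lemma}
\begin{proof}
For \eqref{eq:form}, apply Lemma~\ref{lem:parts} to $Y=X_\psi+c_\psi Z$. The function $f_\phi$ has mean zero, for $j=1$ because $\av{\phi p}=\av h=0$, and otherwise by parity. Hence, $f_\phi\in F_j$.

Conversely, let $f\in F_j$. Choose a primitive $g$ of $\kappa f-\av{\kappa f}$ with the parities of the $\varphi_n$. Then $Y=(g+if)\tau$ satisfies $Y'=(\epsilon+i\psi)\tau$ with $\epsilon=-\av{\kappa f}$ and $\psi=f'+\kappa g$. For $j=2$, we may add a constant to $g$, and since $\av{\kappa h}=\av{p'-1}=-1$, we can arrange $\av{\psi h}=0$. By parity, $\epsilon=0$ unless $j=1$, and $\av\psi=0$ unless $j=2$. Put $\phi=\psi-\av\psi$. Then $\av{\phi\tau}=0$ and $Y-X_\phi\in\mathbb RZ$. For $j=1$, this implies $\av{\phi p}=-\av f=0$. Thus, $\phi\in V_j$, and $f\perp\xi$ forces $f=f_\phi$.

Finally, if $j=3$ and $f_\phi=0$, the tangential component of $X_\phi+c_\phi$ is constant and $\pi$-antiperiodic. It therefore vanishes, and $\phi=0$.
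\end{proof}

\section{Approximate profile}\label{sec:approx}
\begin{definition}\label{def:data}
Let $\tilde\lambda=-18.1926$, $\tilde\sigma=19.6062$ and
\[
\tilde\kappa=1+2\sum_{n=1}^{11}q_n\cos2ns,\qquad
\tilde z=\tilde p+i\tilde h=-i\sum_{n=-7}^{13}d_ne^{-2ins},\qquad
\tilde\tau=\sum_{m\text{ odd}}\tau_me^{ims},
\]
where $d_0=0$ and
\begin{align*}
10^6(q_1,\dots,q_{11})&=(1496115,228590,75584,17756,4809,1228,321,83,22,6,1),\\
10^6(d_1,\dots,d_{13})&=(659445,420182,175575,63034,20916,6615,2026,\\
&\qquad606,178,52,15,4,1),\\
10^6(d_{-1},\dots,d_{-7})&=(-66177,8664,-1730,212,-33,4,-1),\\
10^5(\tau_1,\tau_3,\dots,\tau_{23})&=(51071,52226,25226,9632,3306,1068,332,100,30,9,3,1),\\
10^5(\tau_{-1},\dots,\tau_{-13})&=(-59415,19490,-3547,532,-74,10,-1).
\end{align*}
All other coefficients are zero. Put $\tilde D=-\tilde\lambda-\tilde\sigma(\tilde h+i\tilde p)$ and $\tilde\Xi=\tilde D\tilde\tau$.
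\end{definition}
From the coefficients we read off
\begin{gather*}
\|\tilde\kappa\|_\infty\le4.65,\qquad\|\tilde z\|_\infty\le1.43,\qquad\|\tilde D\|_\infty,\|\tilde\Xi\|_\infty\le46.2,\\
\|\tilde\kappa\|\le2.37,\qquad\|\tilde\kappa^2\|\le8.83,\qquad\|\tilde z\|\le0.808,\qquad\|\tilde D\|\le24.2 .
\end{gather*}
The next lemma is verified in Appendix~\ref{app:res}.

\begin{lemma}\label{lem:res}
Let $\rho=\tilde z'+i\tilde\kappa\tilde z-1$ and $\tilde r=2\tilde\kappa''+\tilde\kappa^3+\tilde\lambda+\tilde\sigma\tilde h$. Then
\begin{gather*}
\|\rho\|\le2.5\cdot10^{-5},\qquad|\av{\rho\bar{\tilde z}}|\le2\cdot10^{-6},\qquad\|\tilde r\|\le0.0015,\\
\|\tilde\tau'-i\tilde\kappa\tilde\tau\|\le2\cdot10^{-4},\qquad|\tilde\tau(0)-1|\le10^{-5}.
\end{gather*}
\end{lemma}

\begin{definition}
A triple $(\kappa,\lambda,\sigma)\in\mathcal K\times\mathbb R^2$ is \emph{admissible} if $\av h=0$, $\|G+\lambda+\sigma h\|\le0.0025$ and
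\begin{equation}\label{eq:adm}
\|\kappa-\tilde\kappa\|\le0.0006,\qquad\|\kappa-\tilde\kappa\|_\infty\le0.1,\qquad|\sigma-\tilde\sigma|\le0.015 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:close}
Every admissible triple satisfies
\begin{gather*}
\|z-\tilde z\|\le0.001,\qquad\|\tau-\tilde\tau\|_\infty\le0.001,\qquad|\lambda-\tilde\lambda|\le0.02,\\
\|D-\tilde D\|\le0.055,\qquad\|\Xi-\tilde\Xi\|\le0.08 .
\end{gather*}
\end{lemma}
\begin{proof}
Write $\eta=\kappa-\tilde\kappa$. Since $(z-\tilde z)'+i\kappa(z-\tilde z)=-\rho-i\eta\tilde z$, estimate \eqref{eq:ode} gives
\begin{equation}\label{eq:z}
\|z-\tilde z\|\le\|\rho\|+1.43\|\eta\|\qquad\text{for every }\kappa\in\mathcal K .
\end{equation}
Let $\theta_0=\int_0^s\tilde\kappa$. Integrating the derivative of $\tilde\tau e^{-i\theta_0}$ over $[0,\frac\pi2]$ and using symmetry, we obtain $\|\tilde\tau-e^{i\theta_0}\|_\infty\le10^{-5}+\pi\cdot10^{-4}$. Moreover, $\|\theta-\theta_0\|_\infty\le(2\sum_{n\ge1}(2n)^{-2})^{1/2}\|\eta\|\le0.91\|\eta\|$. This proves the bound for $\tau$.

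Taking the means of $\tilde r$ and of $r=G+\lambda+\sigma h$ yields
\[
|\lambda-\tilde\lambda|\le0.004+3\cdot8.83\|\eta\|+15\|\eta\|^2\le0.02 .
\]
Finally, $D=r-\lambda-\sigma(h+ip)$. Hence, $\|D-\tilde D\|\le0.0025+0.02+0.015\cdot0.808+19.63\cdot0.001$, and $\|\Xi-\tilde\Xi\|\le0.055+24.2\cdot0.001$.
\end{proof}

\section{Coercivity}\label{sec:coer}
Fix an admissible triple. We use the constraint $\av{\phi\chi}=0$ to eliminate the mode $\varphi_*$. For $\varphi_n\ne\varphi_*$, define
\[
k_n=\frac{\av{\chi\varphi_n}}{\av{\chi\varphi_*}},\qquad e_n=\frac{\varphi_n-k_n\varphi_*}n .
\]
Let $W_j$ be the space of all $w=\sum_{n\ge4}a_ne_n$ with $|w|^2:=\sum a_n^2<\infty$. Then $V_j=W_j$ for $j=1,2$. For $j=3,4$, we have $V_j=\mathbb Re\oplus W_j$, where $e=e_1$ if $j=3$ and $e=e_3$ if $j=4$. We also need the quadratic form
\[
Q(w)=2\|w'\|^2-\|\kappa w\|^2-\tfrac1{80}\|Dw\|^2 .
\]

A tilde indicates that a quantity is formed from $\tilde\kappa,\tilde z,\tilde\tau,\tilde D$ instead of $\kappa,z,\tau,D$. For instance, $\tilde w=\sum a_n\tilde e_n$, and $\tilde X_w$ is the primitive of $i\tilde w\tilde\tau$ with mean zero. The following lemma concerns only these explicit objects. It is verified in Appendices~\ref{app:high} and~\ref{app:low}.

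\begin{lemma}\label{lem:model}
For $w\in W_j$ with $|w|=1$, we have
\[
\begin{array}{r|cccc}
j&1&2&3&4\\\hline
\tilde Q(\tilde w)\ge&1.28&1.30&1.40&1.18\\
\|\tilde X_w\|^2\le&0.0236&0.0184&0.0047&0.0055\\
|\av{\tilde w\tilde v}|\le&1.35&2.16&1.50&1.97\\
\|\tilde\xi\|\ge&0.534&0.604&0.842&0.538
\end{array}
\]
For $j=3,4$, moreover,
\[
|\tilde B(\tilde w,\tilde e)|\le0.37,\qquad|\tilde B(\tilde e,\tilde w)-\tilde c_w\av{\tilde e\tilde v}|\le0.43,
\]
and the following values are correct up to one unit in the last digit:
\[
\begin{array}{c|ccccccc}
j&\tilde B(\tilde e,\tilde e)&\|\tilde f_e\|&\|\tilde X_e\|&\tilde c_e&\av{\tilde e\tilde v}&\|\tilde\kappa\tilde e\|&\|\tilde\Xi\tilde e\|\\\hline
3&-1.716&0.2330&0.404&0.028&-3.452&3.308&32.7\\
4&1.905&0.083&0.144&0.173&0.971&0.699&6.9
\end{array}
\]
\end{lemma}

To transfer these values to the given triple, we use the following error bounds.

\begin{lemma}\label{lem:errors}
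Let $\phi=e$, or $\phi=w\in W_j$ with $|w|=1$. Then $\phi-\tilde\phi=\delta\varphi_*$ for some $\delta\in\mathbb R$, and the following upper bounds hold:
\[
\begin{array}{l|ccccc}
&|\delta|&\|\phi\|_\infty&\|\kappa\phi-\tilde\kappa\tilde\phi\|&\|\Xi\phi-\tilde\Xi\tilde\phi\|&\|X_\phi-\tilde X_\phi\|\\\hline
w,\ j=1,2&0.0008&0.84&0.0043&0.105&0.0012\\
w,\ j=3,4&0.0005&0.6&0.0027&0.072&0.0004\\
e&0.0021&1.6&0.011&0.23&0.0016
\end{array}
\]
In addition, $\|Dw-\tilde D\tilde w\|\le0.084$, $|c_e-\tilde c_e|\le0.003$ and $\|f_e-\tilde f_e\|\le0.003$.
\end{lemma}
\begin{proof}
We have $\|\chi-\tilde\chi\|\le0.001$ and
\[
k_n-\tilde k_n=\frac{\av{(\chi-\tilde\chi)(\varphi_n-\tilde k_n\varphi_*)}}{\av{\chi\varphi_*}} .
\]
In the four classes, $|\av{\tilde\chi\varphi_*}|\ge0.513,\,0.419,\,0.507,\,0.781$ and $1+\sum\tilde k_n^2\le1.39,\,1.63,\,1.128,\,1.17$. Thus, the $\ell^2$-norm of $(k_n-\tilde k_n)$ is at most $0.0024$, $0.0031$, $0.0021$, $0.0014$. Dividing by the smallest $n$ that occurs bounds $\delta$.

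By Cauchy--Schwarz, the coefficient of $\varphi_*$ in $w$ has modulus at most
\begin{equation}\label{eq:lowcoef}
0.15,\quad0.19,\quad0.065,\quad0.055\qquad\text{for }j=1,2,3,4 .
\end{equation}
This yields the bounds on $\|w\|_\infty$, as well as $\|w\|\le0.32$, and $\|w\|\le0.22$ for $j=3,4$. The bounds on the products follow from Lemma~\ref{lem:close} and
\[
\|F\phi-\tilde F\tilde\phi\|\le\|F-\tilde F\|\|\phi\|_\infty+\|\tilde F\|_\infty|\delta| .
\]
Next, $\|X_\phi-\tilde X_\phi\|\le\|\tau\phi-\tilde\tau\tilde\phi\|\le0.001\|\tilde\phi\|+|\delta|$. For $j=3,4$, we gain a factor $\frac12$, since only even frequencies occur.

For $j=3$, the normal components of $X_e$ and $\tilde X_e$ therefore differ by at most $0.002$ in norm. For $j=4$, where $|\delta|\le0.0005$, they differ by at most $0.0006$. The last two claims follow, because $\xi/\|\xi\|^2$ changes by at most $0.001/(\|\xi\|\|\tilde\xi\|)$, and the projection onto $\mathbb R\xi$ by at most $0.001/\|\tilde\xi\|$.
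\end{proof}

\subsection{High modes}
\begin{proposition}\label{prop:high}
For $w\in W_j$ with $|w|=1$, we have
\[
\begin{array}{r|cccc}
j&1&2&3&4\\\hline
\|X_w\|\le&0.155&0.137&0.07&0.076\\
|\av{wv}|/\|\xi\|\le&2.71&3.74&1.9&3.84\\
B(w,w)\ge&0.33&0.36&1.1&0.7
\end{array}
\]
\end{proposition}
\begin{proof}
The first row is immediate from Lemmas~\ref{lem:model} and~\ref{lem:errors}.

For the second row, it suffices to show $|\av{wv}-\av{\tilde w\tilde v}|\le0.09$, since $\|\xi\|\ge\|\tilde\xi\|-0.001$. For $j=3,4$, this is contained in Lemma~\ref{lem:errors}. For $j=1,2$, the terms $4\av{w'(\kappa-\tilde\kappa)}$ and $\av{w(\kappa^2-\tilde\kappa^2)}$ have modulus at most $0.003$, and $\|\tilde v\|\le34$. So the error is at most
\[
0.003+0.84\,(0.055\cdot0.81+24.2\cdot0.001)+0.0008\cdot34<0.09 .
\]

By \eqref{eq:lowcoef}, we have $2\|\tilde w'\|^2\le2.3$, and $2\|w'\|^2$ differs from it by at most $0.003$. As $\tilde Q(\tilde w)\ge1.18$, the pair $(\tilde\kappa\tilde w,\tilde D\tilde w/\sqrt{80})$ has norm at most $1.06$. Its distance from $(\kappa w,Dw/\sqrt{80})$ is at most $0.011$. Hence, $Q(w)\ge\tilde Q(\tilde w)-0.03$. Young's inequality gives
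\[
B(w,w)\ge Q(w)-20\|X_w\|^2-\|X_w\|\frac{|\av{wv}|}{\|\xi\|},
\]
and inserting the first two rows proves the third.
\end{proof}

\subsection{Low modes}
\begin{proposition}\label{prop:low}
For $j=3,4$ and $w\in W_j$,
\begin{equation}\label{eq:cross}
|B(e,w)|+|B(w,e)|\le1.15\,|w| .
\end{equation}
If $j=3$, then $-1.97\le B(e,e)\le-1.46$ and $0.229\le\|f_e\|\le0.2362$. If $j=4$, then $B(e,e)\ge1.65$ and $\|f_e\|\le0.15$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:model} and~\ref{lem:errors}, the four terms of $B(e,e)$ differ from those of $\tilde B(\tilde e,\tilde e)$ by at most
\[
0.009,\qquad0.073,\qquad0.23\cdot0.407+32.8\cdot0.0016,\qquad0.003\cdot3.46+0.032\cdot0.23 .
\]
The sum is less than $0.25$. This proves the bounds on $B(e,e)$, and those on $\|f_e\|$ are immediate.

Now let $|w|=1$. We estimate the error in each part of $B(e,w)$ and $B(w,e)$ in the same way. The local part $\av{2e'w'-\kappa^2ew}$, which occurs twice, has error at most $0.025$. The term $\av{w\,\Xi\cdot(X_e+c_eZ)}$ has error at most $0.072\cdot0.41+46.2\cdot0.22\cdot0.0034<0.065$. The term $\av{e\,\Xi\cdot X_w}$ has error at most $0.23\cdot0.07+32.8\cdot0.0004<0.03$.

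It remains to bound $c_w\av{ev}$. Here, $Z$ is a constant unit vector, $\xi\nu=\frac12(Z-\bar Z\tau^2)$ and $\av{X_w}=0$. Consequently, $|c_w|\le\|X_w\|/(2\|\xi\|^2)$, which gives $|c_w\av{ev}|\le0.19$ in both classes. In total, we obtain $0.37+0.43+0.05+0.065+0.03+0.19<1.15$.
\end{proof}

\section{Existence}\label{sec:ex}
We first correct the area of the approximate profile, and then remove its residual by a continuity argument.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
\emph{Step 1: An admissible triple.} Let $z_0=p_0+ih_0$ belong to the curve with curvature $\tilde\kappa$. We have $((z_0-\tilde z)\bar z_0)'=z_0-\tilde z-\rho\bar z_0$ and $\av{\tilde z}=0$. By Lemma~\ref{lem:res} and \eqref{eq:z}, it follows that $|\av{h_0}|\le2\cdot10^{-6}+\|\rho\|^2$.

Consider the curvatures $\tilde\kappa+2\epsilon\cos2s$ with $|\epsilon|\le3\cdot10^{-6}$. Along this family, $\partial_\epsilon\av h=-2\av{p\sin2s}\ge d_1-d_{-1}-0.001>0.72$. So $\av h=0$ for some member $\kappa_0$. The residual $r_0=G+\tilde\lambda+\tilde\sigma h$ of $\kappa_0$ satisfies
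\[
\|r_0\|\le\|\tilde r\|+\tilde\sigma\|\rho\|+(8+3\cdot4.66^2+1.43\tilde\sigma)\cdot4.3\cdot10^{-6}<0.0025 .
\]
Thus, $(\kappa_0,\tilde\lambda,\tilde\sigma)$ is admissible.

\emph{Step 2: Continuation.} For $\omega\in[0,1]$, consider the system
\begin{equation}\label{eq:cont}
G+\lambda+\sigma h=(1-\omega)r_0,\qquad\av h=0 .
\end{equation}
Its left-hand side is a smooth map from $\mathcal K\times\mathbb R^2$ to the product of the even $\pi$-periodic $L^2$-functions with $\mathbb R$. The derivative of this map is Fredholm of index zero. Writing $\dot\kappa=\phi'$ with $\phi$ odd, we are led to the linear problem
\begin{equation}\label{eq:contlin}
\Lambda\phi+\dot\lambda+\dot\sigma h=r,\qquad\phi\in V_1 .
\end{equation}
At an admissible triple, test \eqref{eq:contlin} with $f_\phi$. By \eqref{eq:form} and Proposition~\ref{prop:high},
\[
0.33|\phi|^2\le\|r\|\|f_\phi\|-\sigma\|f_\phi\|^2\le\frac{\|r\|^2}{4\sigma}.
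\]
Hence, $|\phi|\le0.2\|r\|$, and $\|\dot\kappa\|\le0.21\|r\|$ by \eqref{eq:lowcoef}. Testing with $h$ and using Lemma~\ref{lem:parts} for $Y=\gamma$ gives
\[
|\dot\sigma|\|h\|\le(2.71+0.155\sigma)|\phi|+\|r\|,\qquad\text{so}\qquad|\dot\sigma|\le4.1\|r\| .
\]
The case $r=0$ shows that the derivative is invertible at every admissible triple.

Therefore, a $C^1$-branch of solutions to \eqref{eq:cont} starts at $(\kappa_0,\tilde\lambda,\tilde\sigma)$. As long as it is admissible, the case $r=-r_0$ shows that $\eta=\kappa-\tilde\kappa$ and $\sigma$ satisfy
\[
\|\eta\|\le0.00054,\qquad|\sigma-\tilde\sigma|\le0.011 .
\]
Subtracting the definition of $\tilde r$ from \eqref{eq:cont} and removing the mean, we find
\[
2\|\eta''\|\le3\cdot4.75^2\|\eta\|+\|\sigma h-\tilde\sigma\tilde h\|+0.004\le0.08 .
\]
In particular, $\|\eta\|_\infty\le\|\eta''\|\le0.04$. So the inequalities \eqref{eq:adm} stay strict along the branch. The admissible solutions of \eqref{eq:cont} are bounded in $H^2\times\mathbb R^2$, and by the equation they form a compact set. Consequently, the branch extends to $\omega=1$. There it solves \eqref{eq:profile}, and the corresponding curve $\Gamma$ is smooth by bootstrapping.

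\emph{Step 3: The self-intersections.} Using $|\sin2ns|\le n|\sin2s|$ and \eqref{eq:adm}, we obtain
\[
s+1.08\sin2s\le\theta(s)\le s+1.91\sin2s\qquad\text{on }[0,\tfrac\pi2].
\]
By symmetry, $0<\theta<\pi$ on $(0,\pi)$, so $\Im\Gamma$ increases strictly there. Since $\Gamma(-s)=-\overline{\Gamma(s)}$, the self-intersections correspond to the zeros of $\Re\Gamma$ in $(0,\pi)$.

We have $\kappa>0$ on $[0,0.6]$ and $\theta>\frac\pi2$ on $[0.6,\frac\pi2)$. Hence, $\Re\Gamma'=\cos\theta$ has exactly one zero in $(0,\frac\pi2)$, where it changes from positive to negative. Moreover, $\Re\Gamma(0)=0$, and $\Re\Gamma(\frac\pi2)=-h(\frac\pi2)<0$ by \eqref{eq:ode} and $\tilde h(\frac\pi2)>0.29$. So $\Re\Gamma$ has exactly one zero in $(0,\frac\pi2]$, and this zero is simple. Its mirror image in $(\frac\pi2,\pi)$ gives the second self-intersection.
\end{proof}

\section{Stability}\label{sec:stab}
From now on, all quantities refer to $\Gamma$. Its triple is admissible, so Section~\ref{sec:coer} applies.

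\subsection{The spectrum}
For a closed curve $\zeta$, put $\Phi(\zeta)=G_\zeta+\lambda(\zeta)+\sigma\,\zeta\cdot\nu_\zeta$. Define
\[
Lf=\frac d{d\epsilon}\Big|_{\epsilon=0}\Phi(\Gamma+\epsilon f\nu),\qquad A=PL|_{H^4_\perp},
\]
where $P$ is the orthogonal projection onto $H^0_\perp$. The principal part of $L$ is $2\partial_s^4$. Thus, $-A$ generates an analytic semigroup, has compact resolvent, and has smooth eigenfunctions. It commutes with $s\mapsto-s$ and $s\mapsto s+\pi$.

\begin{proposition}\label{prop:spec}
The operator $A$ has an algebraically simple negative eigenvalue, whose eigenfunction $f_*$ is odd and $\pi$-antiperiodic. All other eigenvalues have real part at least $\sigma+13$.
\end{proposition}
\begin{proof}
Since $\Phi(\Gamma)=0$, tangential variations do not change $\Phi$ to first order. Hence, $L(X_\phi\cdot\nu)-\Lambda\phi$ is constant. For the same reason, the identities
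\[
\Phi(R\Gamma)=\sigma(R-R^{-3})h,\qquad\Phi(e^{i\beta}\Gamma)=0,\qquad\Phi(\Gamma+b)=\sigma\,b\cdot\nu
\]
show that $L\xi\in\mathbb R\xi$ in each class. By \eqref{eq:form} and density, the bilinear form of $A$ on $F_j$ is
\begin{equation}\label{eq:A}
\av{f_\psi Af_\phi}=B(\phi,\psi)+\sigma\av{f_\phi f_\psi}.
\end{equation}
Differentiating $\int\Phi(\zeta)\,ds=-2\sigma\mathcal A(\zeta)$ gives $\av{Af}=2\sigma\av f$. So eigenfunctions for eigenvalues other than $2\sigma$ have mean zero, and it suffices to consider the four spaces $F_j$.

\emph{The classes $j=1,2,4$.} We claim that $B(\phi,\phi)\ge13\|f_\phi\|^2$. For $j=1,2$, this follows from Proposition~\ref{prop:high}. For $j=4$, write $\phi=xe+w$ and $y=|w|$. Propositions~\ref{prop:high} and~\ref{prop:low} give
\[
B(\phi,\phi)\ge1.65x^2-1.15|x|y+0.7y^2\ge13\,(0.15|x|+0.076y)^2\ge13\|f_\phi\|^2 .
\]
Applying the claim to the real and imaginary parts of an eigenfunction bounds the real part of its eigenvalue.

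\emph{The class $j=3$.} With the same notation, $0.229|x|\le\|f_\phi\|+0.07y$. Therefore,
\begin{equation}\label{eq:lower}
\begin{split}
B(\phi,\phi)&\ge-1.97x^2-1.15|x|y+1.1y^2\\
&\ge-38\|f_\phi\|^2-10.4\|f_\phi\|y+0.56y^2\ge-100\|f_\phi\|^2 .
\end{split}
\end{equation}
On the hyperplane $W_3$, we have $B(w,w)\ge1.1\cdot0.07^{-2}\|f_w\|^2\ge224\|f_w\|^2$. Every real two-dimensional $A$-invariant subspace of $F_3$ has an orthonormal basis containing some $f_w$ with $w\in W_3$. So the trace of $A-\sigma$ on such a subspace is at least $124$. It follows that at most one eigenvalue, counted with algebraic multiplicity, has real part below $\sigma+13$.

It remains to find a negative eigenvalue. As $B$ is not symmetric, a negative direction of the form is not enough. For $\mu\ge0$, set
\[
S_\mu(\phi,\psi)=B(\phi,\psi)+(\sigma+\mu)\av{f_\phi f_\psi}.
\]
By the Lax--Milgram theorem, there is a unique $w_\mu\in W_3$ such that $S_\mu(e+w_\mu,\cdot)$ vanishes on $W_3$, and it depends continuously on $\mu$. The continuous function $g(\mu)=S_\mu(e+w_\mu,e)$ satisfies
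\[
g(\mu)=S_\mu(e+w_\mu,e+w_\mu)=S_\mu(e+w_\mu,e-w_\mu).
\]
The first expression and \eqref{eq:lower} show $g(100)>0$. By Proposition~\ref{prop:low},
\[
S_0(e,e)\le-1.46+19.62\cdot0.2362^2<-0.36 .
\]
The second expression and \eqref{eq:cross} now give
\begin{align*}
g(0)&=S_0(e,e)-S_0(w_0,w_0)+B(w_0,e)-B(e,w_0)\\
&\le-0.36-1.1|w_0|^2+1.15|w_0|\le-0.36+\frac{1.15^2}{4.4}<0 .
\end{align*}
Hence, $g(\mu)=0$ for some $\mu>0$. For this $\mu$, the functional $S_\mu(e+w_\mu,\cdot)$ vanishes on all of $V_3$. By \eqref{eq:A} and Lemma~\ref{lem:form}, the function $f_*=f_{e+w_\mu}$ is nonzero and solves $Af_*=-\mu f_*$.
\end{proof}

\subsection{The nonlinear problem}
After factoring out the similarities, the triple-eight is a hyperbolic equilibrium. We conclude with the usual Lyapunov--Perron construction, cf.\ \cite[Chapter~9]{Lun} and \cite{PSZ}.

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
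Write $\gamma_t$ in the form \eqref{eq:slice} for as long as $u$ is small. Introduce the time $\vartheta=\int_0^tR^{-4}$, and put
\[
\zeta=\Gamma+u\nu,\qquad a_1=\partial_\vartheta(\log R+i\beta),\qquad a_0=R^{-1}e^{-i\beta}\partial_\vartheta b .
\]
Then \eqref{eq:flow} reads
\[
(\nu\cdot\nu_\zeta)\,\partial_\vartheta u=-G_\zeta-\lambda(\zeta)-(a_1\zeta+a_0)\cdot\nu_\zeta .
\]
The condition $\partial_\vartheta u\in H^0_\perp$ is an invertible linear system for $(a_1,a_0)\in\mathbb C^2$. Its solution depends smoothly on $u\in H^4_\perp$ and equals $(\sigma,0)$ at $u=0$. Since $\partial_tR^4=4\Re a_1$, the times $t$ and $\vartheta$ tend to infinity together. We arrive at the autonomous equation
\begin{equation}\label{eq:u}
\partial_\vartheta u+Au=N(u),\qquad N(0)=0,\quad DN(0)=0 .
\end{equation}
It is quasilinear, with leading coefficient depending on $u$ and $u'$, and its nonlocal terms are smooth scalar functions of $u\in H^4$. Thus, for $u_1,u_2$ small in $H^4$,
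\begin{equation}\label{eq:N}
\begin{split}
\|N(u_1)-N(u_2)\|_{H^2}&\le C(\|u_1\|_{H^4}+\|u_2\|_{H^4})\|u_1-u_2\|_{H^6}\\
&\quad+C(\|u_1\|_{H^6}+\|u_2\|_{H^6})\|u_1-u_2\|_{H^4}.
\end{split}
\end{equation}

Let $\Pi$ be the spectral projection of $A$ with kernel $\mathbb Rf_*$. For $\omega\in\{0,\frac32\sigma\}$, define
\[
[u]_\omega=\sup_{n\ge0}e^{\omega n}\bigl(\|u\|_{L^2(n,n+1;H^6)}+\|u\|_{C([n,n+1];H^4)}\bigr).
\]
Generators of analytic semigroups on Hilbert spaces have maximal $L^2$-regularity on bounded intervals \cite{dS}. Moreover, $\frac32\sigma<\sigma+13$. By Proposition~\ref{prop:spec}, for $y\in\Pi H^4_\perp$, the problem $\partial_\vartheta u+Au=F$, $\Pi u(0)=y$ therefore has a unique solution with
\[
[u]_\omega\le C\|y\|_{H^4}+C\sup_{n\ge0}e^{\omega n}\|F\|_{L^2(n,n+1;H^2)},
\]
whenever the right-hand side is finite. Its $f_*$-component is obtained by integrating from $\vartheta=\infty$.

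By \eqref{eq:N} and the contraction principle, each small $y$ determines a unique solution $u_y$ of \eqref{eq:u} with $\Pi u_y(0)=y$ and $[u_y]_0$ small. The same argument with the other weight gives $[u_y]_{3\sigma/2}\le C\|y\|_{H^4}$. We have $u_y(0)=y+m(y)f_*$ for a Lipschitz function $m$ with $m(0)=0$. Let $\mathcal M$ be the graph of $m$.

Suppose that a solution satisfies $\|u\|_{H^4}<\varepsilon_1$ for all times. If $\varepsilon_1$ is small, maximal regularity on unit intervals and \eqref{eq:N} give $[u]_0\le C\varepsilon_1$. Then $u=u_y$ with $y=\Pi u_0$, so $u_0\in\mathcal M$. This proves (3).

Each of the two symmetries preserves \eqref{eq:u} and maps $f_*$ to $-f_*$. If $u_0$ is invariant under one of them, then $\Pi u_0=u_0$, and uniqueness gives $m(u_0)=-m(u_0)$. This proves (2).

Finally, let $u_0\in\mathcal M$. By parabolic smoothing, all $C^k$-norms of $u$ are $O(e^{-3\sigma\vartheta/2})$, and so are $a_1-\sigma$ and $a_0$. Hence, $Re^{-\sigma\vartheta}$ has a positive limit, and all these quantities are $O(R^{-3/2})$. Integrating in $\vartheta$ yields
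\[
\beta=\beta_\infty+O(R^{-3/2}),\qquad b=b_\infty+O(R^{-1/2}),\qquad4\sigma t=R^4+O(R^{5/2}).
\]
Inserting this into \eqref{eq:slice} leaves an error $O(R^{-1/2})=O(t^{-1/8})$, which proves (1).
\end{proof}

\appendix
\section{Evaluation of the finite sums}\label{app}
Unless stated as bounds, the listed values are correct up to one unit in the last digit. The sequences marked with dots are finite, and the stated norms and sums include their remaining terms.

\subsection{Proof of Lemma~\ref{lem:res}}\label{app:res}
The coefficient of $e^{-2ins}$ in $\rho$ is
\[
\rho_n=(1-2n)d_n+\sum_{l\ge1}q_l(d_{n-l}+d_{n+l})-\delta_{n0}.
\]
For $n=-8,\dots,15$, the values of $10^6\rho_n$ are
\[
-1,-6,5,5,-1,2,2,1,-1,-2,2,-1,-3,-4,3,-1,3,5,-5,-3,5,4,8,2 .
\]
The remaining ones have modulus below $1$. One finds $\|\rho\|=1.8\cdot10^{-5}$ and $\sum\rho_nd_n=-1.1\cdot10^{-6}$.

For $n=0,1,2,\dots$, the coefficients of $e^{\pm2ins}$ are
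\begin{align*}
\tilde\kappa^2:&\quad5.59333,\ 3.71365,\ 2.93060,\ 0.89069,\ 0.32893,\ 0.10114,\ 0.03168,\dots\\
\tilde\kappa^3:&\quad18.19261,\ 17.78479,\ 11.51869,\ 7.14593,\ 2.89251,\ 1.16657,\ 0.41858,\dots\\
10^5\tilde r:&\quad1,0,-21,-34,-26,6,3,18,16,-21,-30,44,43,13,4,1,\dots
\end{align*}
Hence, $\|\tilde r\|=0.0013$.

The coefficient of $ie^{ims}$ in $\tilde\tau'-i\tilde\kappa\tilde\tau$ is $(m-1)\tau_m-\sum_lq_l(\tau_{m-2l}+\tau_{m+2l})$. For $m=-15,-13,\dots,27$, it equals $10^{-5}$ times
\[
2,-3,-4,3,2,3,2,1,1,0,1,1,-2,-3,1,-6,4,5,9,6,-5,-1,
\]
and the full norm is $1.7\cdot10^{-4}$. Finally, $\sum\tau_m=0.99999$.

\subsection{Proof of Lemma~\ref{lem:model}: high modes}\label{app:high}
We use three rules.
\begin{itemize}
\item If $F=\sum F_me^{ims}$, the coefficients of $\varphi_nF$ are $(F_{m-n}+F_{m+n})/\sqrt2$ for cosines and $-i(F_{m-n}-F_{m+n})/\sqrt2$ for sines.
\item The coefficients of $\tilde X_\phi$ are those of $\tilde\phi\tilde\tau$ divided by $m$, for $m\ne0$.
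\item If $\Omega=\sum\Omega_{|l|}e^{2ils}$, then $\av{\Omega\varphi_n\varphi_k}=\Omega_{|n-k|/2}\pm\Omega_{(n+k)/2}$, with $+$ for cosines.
\end{itemize}
For $\Omega=\tilde\kappa^2+|\tilde D|^2/80$ and for $\tilde\Xi$, we obtain
\begin{align*}
\Omega_0,\Omega_1,\dots&=12.859,\ 8.102,\ 5.337,\ 1.808,\ 0.649,\ 0.204,\ 0.064,\ 0.019,\dots\\
\tilde\Xi_1,\tilde\Xi_3,\dots&=2.461,\ 11.527,\ 13.611,\ 10.374,\ 6.121,\ 3.065,\ 1.372,\ 0.567,\ 0.220,\dots\\
\tilde\Xi_{-1},\tilde\Xi_{-3},\dots&=-9.146,\ 3.970,\ -0.951,\ 0.189,\ -0.035,\ 0.006,\dots
\end{align*}
Let $Q_{nk}=\av{2\tilde e_n'\tilde e_k'-\Omega\tilde e_n\tilde e_k}$ for $n,k\ge4$, and put $g_n=Q_{nn}-\sum_{k\ne n}|Q_{nk}|$. For $|w|=1$, we have
\[
\tilde Q(\tilde w)\ge\inf_ng_n,\qquad\|\tilde X_w\|^2\le\sum_n\|\tilde X_{e_n}\|^2,\qquad\av{\tilde w\tilde v}^2\le\sum_n\av{\tilde e_n\tilde v}^2 .
\]
The next table covers $n=4,6,8,10$ for $j=1,2$, and $n=5,7,9,11$ for $j=3,4$.
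\[
\begin{array}{c|c|c|c}
j&\tilde k_n&g_n\ge&10^4\|\tilde X_{e_n}\|^2\le\\\hline
1&.5671,\ .2443,\ .0866,\ .0289&1.37,\ 1.28,\ 1.35,\ 1.52&205,\ 20,\ 5,\ 2\\
2&.7229,\ .2930,\ .1066,\ .0352&1.41,\ 1.30,\ 1.35,\ 1.52&158,\ 16,\ 4,\ 2\\
3&.3023,\ .1417,\ .0451,\ .0150&1.41,\ 1.40,\ 1.47,\ 1.60&33,\ 7,\ 3,\ 1\\
4&.2604,\ .0824,\ .0306,\ .0096&1.18,\ 1.29,\ 1.44,\ 1.60&40,\ 8,\ 3,\ 1
\end{array}
\]
For $n\ge12$, we separate the indices $k$ with $|k-n|\le4$ from the others. The terms containing $\varphi_*$ or $\Omega_{(n+k)/2}$ contribute less than $0.02$, so
\[
g_n\ge2-\frac1{12}\Bigl(\frac{39.8}8+\frac{5.6}4\Bigr)-0.02>1.4 .
\]
Omitting vanishing denominators, we also have
\[
\|\tilde X_{\varphi_n}\|^2\le\sum_m\tau_m^2\Bigl(\frac1{(n+|m|)^2}+\frac1{(n-|m|)^2}\Bigr)\le\frac{2.6}{n^2},\qquad
|\tilde k_n|\,\|\tilde X_{\varphi_*}\|\le\frac{0.1}n .
\]
Thus, $\|\tilde X_{e_n}\|^2\le3n^{-4}$. These terms add up to at most $4\cdot10^{-4}$ for even $n$ and $3\cdot10^{-4}$ for odd $n$. The other two rows in Lemma~\ref{lem:model} follow from
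\[
\begin{array}{c|l|c|c}
j&\sqrt2\,n\av{\tilde e_n\tilde v},\ n\ge4&(\sum\av{\tilde e_n\tilde v}^2)^{1/2}&\|\tilde\xi\|^2\\\hline
1&-2.48,\,-8.81,\,-7.11,\,-4.24,\,-2.09,\,-0.92,\dots&1.33&0.2853\\
2&8.25,\ 11.33,\ 8.18,\ 4.59,\ 2.21,\ 0.96,\dots&2.14&0.3659\\
3&7.98,\ 8.37,\ 5.39,\ 2.84,\ 1.30,\ 0.55,\dots&1.48&0.7101\\
4&11.54,\ 9.23,\ 5.80,\ 2.95,\ 1.34,\ 0.56,\dots&1.94&0.2899
\end{array}
\]

\subsection{Proof of Lemma~\ref{lem:model}: low modes}\label{app:low}
For $j=3$, we have $\tilde e=\varphi_1+0.11635\,\varphi_3$. The main Fourier coefficients, multiplied by $\sqrt2$, are
\[
\begin{array}{c|cccccccc}
m&-4&-2&2&4&6&8&10&12\\\hline
\tilde X_e&-.0227&.1720&.4966&.2113&.0689&.0200&.0055&.0015\\
\tilde e\tilde\Xi&1.98&-5.00&14.51&26.63&26.04&18.44&10.55&5.22
\end{array}
\]
The coefficients of $\tilde f_e$ with respect to $\sqrt2\sin ns$, $n=1,3,\dots$, are
\[
0.0804,\ -0.2072,\ -0.0625,\ -0.0293,\ -0.0092,\ -0.0031,\dots
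\]
For $j=4$, we have $3\tilde e=\varphi_3-0.2963\,\varphi_1$. The main coefficients, multiplied by $3\sqrt2\,i$, are
\[
\begin{array}{c|cccccccc}
m&-6&-4&-2&2&4&6&8&10\\\hline
\tilde X_e&.0346&-.1669&.3900&-.4215&.0836&.0738&.0279&.0086\\
\tilde e\tilde\Xi&-4.34&10.79&-7.30&-20.07&-7.30&4.45&9.29&8.10
\end{array}
\]
The four terms of $\tilde B(\tilde e,\tilde e)$ are
\begin{align*}
j=3:&\quad2.244-10.941+7.077-0.096=-1.716,\\
j=4:&\quad2.019-0.489+0.207+0.168=1.905 .
\end{align*}
Finally, for $n=5,7,9,\dots$, the mixed terms are
\[
\begin{array}{c|l|l}
j&10^3\tilde B(\tilde e_n,\tilde e)&10^3\bigl(\tilde B(\tilde e,\tilde e_n)-\tilde c_{e_n}\av{\tilde e\tilde v}\bigr)\\\hline
3&198,\ 246,\ 148,\ 67,\ 27,\ 10,\dots&-405,\,-105,\,-30,\,-8,\,-2,\dots\\
4&-37,\,-7,\ 25,\ 14,\ 7,\ 2,\dots&-156,\,-104,\,-25,\,-8,\,-2,\dots
\end{array}
\]
Without the factor $10^3$, the $\ell^2$-norms are below $0.37$ in the first column and below $0.43$ in the second. This completes the proof of Lemma~\ref{lem:model}.

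\end{document}
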